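# An extension criterion that uses only pencils

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be a field of characteristic zero. Using Hironaka's theorems [H], Guillén and Navarro Aznar [GN] showed that an additive cohomological functor on smooth $k$-schemes extends to singular schemes once it satisfies descent for every blow-up with smooth centre. The extension is unique and satisfies descent for all proper modifications.

Their criterion has since been recast in terms of sheaves ([V], [CHSW], [Ku]) and carried over to quasi-excellent schemes, stacks and analytic spaces ([M]). These versions keep the hypothesis on all smooth centres. If the functor is also a Nisnevich sheaf, the hypothesis becomes local and can be tested on affine spaces; see the elementary blow-up excision of [AI] and the rank-two presentation in [LR, §3]. No such localization is available in the setting of [GN], where the functor may be defined only on projective varieties.

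We show that, with no locality assumption, it suffices to test the graphs of rational functions with smooth base locus. A *smooth pencil* on a smooth scheme $X$ is a pair of sections $s_0,s_1$ of a line bundle $L$ whose common zero scheme $Z$ is smooth of pure codimension two, or empty. Its blow-up is
$$\widetilde X=\{t_0s_1=t_1s_0\}\subset X\times\mathbf P^1,$$
with exceptional divisor $Z\times \mathbf P^1$.

Let $\mathbf{Sm}(k)$ be the category of smooth quasi-projective $k$-schemes, and $\mathbf{Sch}(k)$ that of separated $k$-schemes of finite type.

**Theorem.** *Let $\mathcal C$ be an $\infty$-category with finite limits, and let $G:\mathbf{Sm}(k)^{op}\to\mathcal C$ satisfy:*

* *(F1) $G(\emptyset)$ is final;*
* *(F2) $G(X\sqcup Y)\to G(X)\times G(Y)$ is an equivalence;*
* *(P) for every smooth pencil, $G(X)\to G(\widetilde X)\times_{G(Z\times\mathbf P^1)}G(Z)$ is an equivalence.*

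*Then $G$ has an essentially unique extension to $\mathbf{Sch}(k)$ satisfying:*

* *(D) if $f:\widetilde X\to X$ is proper and is an isomorphism outside a closed subscheme $Y\subset X$, then $G(X)\to G(\widetilde X)\times_{G(f^{-1}Y)}G(Y)$ is an equivalence.*

*The same holds for extension from smooth projective schemes to proper schemes.*

Taking for $\mathcal C$ the bounded derived $\infty$-category of an abelian category gives the theorem in the introduction of [GN], with the blow-up axiom (F3) weakened to (P); see (3.3).

Two further results delimit the statement. First, the projective version becomes false if (P) is required only for nef $L$, so Lefschetz pencils do not suffice (4.3). Second, the theorem cannot be obtained by refining weak factorization [AKMW]: the blow-up of a point of $\mathbf P^3$ is not a composite of blow-ups and blow-downs of smooth pencils (4.2).

What replaces factorization is a form of Chow's lemma, prepared in §1 and proved in §2. It says that blow-ups of smooth pencils generate all birational morphisms under composition and passage to left factors. We deduce the criterion in §3 and turn to birational invariants in §4.

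Some ideas have earlier sources. Cancelling factors of birational morphisms is the device of [GN, (2.3.1)]. Codimension-two blow-ups of monomial ideals occur in [Go]. The split case of (2.2.4) is inspired by the construction of complete bundle-sections by Kollár and Voisin [KV]. The argument of §3 is a variant of that of Brown and Gersten [BG].

## 1. Chains of divisors

**(1.1)** In §§1–2, a *variety* is a connected smooth projective $k$-scheme. Smooth divisors may be empty or disconnected. A sum of divisors *has normal crossings* if its summands are smooth and meet transversally. We often omit pull-backs from the notation. A *general* choice is a $k$-point of a suitable dense open subset of the parameter space.

From [H] we use resolution of singularities, smooth compactification, and principalization: a nonzero ideal on a connected smooth scheme becomes invertible after a sequence of blow-ups with smooth centres.

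We also use Bertini's theorem and Kleiman's theorem [K]. The latter says that if $X$ and $Y$ map to a homogeneous space, the fibre product of $Y$ with a general translate of $X$ is empty or of the expected dimension, and is smooth if $X$ and $Y$ are.

**(1.2) Definition.** Let $\mathcal P$ be the smallest class of birational morphisms of varieties which contains the isomorphisms and the blow-ups of smooth pencils, is stable under composition, and satisfies
$$f\circ g\in\mathcal P\ \Longrightarrow\ f\in\mathcal P$$
for birational morphisms of varieties $f,g$.

In particular, suppose that an ideal $J$ on $X$ has smooth blow-up and becomes invertible under some $X'\to X$ in $\mathcal P$. Then the blow-up of $J$ belongs to $\mathcal P$.

**(1.3) Lemma.**

1. *Let $Z\subset X$ be smooth of pure codimension two. Suppose that, for some line bundle $L$, the sheaf $I_Z\otimes L$ is globally generated and two of its global sections generate it along $Z$. Then the blow-up of $Z$ is in $\mathcal P$.*
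2. *Let $P$ be a product of projective spaces, $Y\to P$ a morphism in $\mathcal P$, and $\alpha:X\to P$ any morphism from a variety. The pull-back of $Y\to P$ by a general translate of $\alpha$ is in $\mathcal P$.*

*Proof.* (1) Since $Z$ is proper, a general pair of sections generates along $Z$. By Bertini its zero scheme is $Z\sqcup Z'$, with $Z'$ smooth of codimension two. The blow-up of this pencil makes $I_Z$ invertible.

(2) Membership in $\mathcal P$ is witnessed by finitely many varieties mapping birationally to $P$, with morphisms over $P$ and smooth pencils. Apply Kleiman's theorem to these varieties, their exceptional loci over $P$, and the base loci of the pencils. The varieties pull back to varieties birational to $X$, and the blow-ups of smooth pencils pull back to blow-ups of smooth pencils. ∎

**(1.4) Definition.** Let $L$ be a line bundle. An *$L$-chain* is a sequence of divisors $E_1,\dots,E_r$ whose sum has normal crossings, and such that, with $M_p=E_1+\dots+E_p$, each $L(M_p)$ has a global section $s_p$ with no zero on $E_p$. The chain is *free* if $L(M_1),\dots,L(M_r)$ are globally generated.

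For any $L$-chain, $L(M_p)$ is generated by global sections at each point $x\in M_p$. Indeed, take the largest $i\le p$ with $x\in E_i$, and use the section $s_i$ of $L(M_i)\subset L(M_p)$.

**(1.5) Proposition.** *Let $(E_p)$ and $(E'_q)$ be $L$-chains on $X$, at least one of them free, such that $\sum E_p+\sum E'_q$ has normal crossings. Some morphism $X'\to X$ in $\mathcal P$ makes all the ideals*
$$J_{pq}=\mathcal O(-M_p)+\mathcal O(-M'_q)$$
*invertible.*

*Proof.* In lexicographic order of $(p,q)$, blow up the intersection $Z_{pq}$ of the current strict transforms $\widetilde E_p$ and $\widetilde E'_q$. Normal crossings are preserved, and these two strict transforms become disjoint. Write $F_{pq}$ for the total transform of the exceptional divisor at any later stage.

Consider the stage just before step $(p,q)$. The pull-back of $E_i$ is $\widetilde E_i+\sum_jF_{ij}$, the sum running over the steps already performed, and similarly for $E'_j$. Removing the common terms from $M_p$ and $M'_q$ leaves
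$$B=\sum_{i\le p}\widetilde E_i+\sum_{i<p,\ j>q}F_{ij},\qquad B'=\sum_{j\le q}\widetilde E'_j .$$
For $i<p$, the divisor $\widetilde E_i$ has been disjoint from $B'$ since step $(i,q)$. Hence the $F_{ij}$ with $j>q$ are also disjoint from $B'$. Moreover $\widetilde E_p$ misses $\widetilde E'_j$ for $j<q$. Thus the pull-back of $J_{pq}$ is the ideal of $Z_{pq}$ times an invertible ideal.

It remains to check that each step is in $\mathcal P$. Say the second chain is free. On $X$ we have
$$J_{pq}\otimes L(M_p+M'_q)=L(M'_q)+L(M_p).$$
The first summand is globally generated and equals the whole sheaf outside $M_p$. The second is generated by global sections along $M_p$. So the sum is globally generated. The sections $s_p,s'_q$ generate it along $E_p\cap E'_q$, over which $Z_{pq}$ lies. Now apply (1.3)(1). ∎

**(1.6) Flags.** Let $D=\{d=0\}$ be a smooth divisor, let $\alpha:X\to\mathbf P^b$ be a morphism, and put $A=\alpha^*\mathcal O(1)$. Choose coordinates $x_0,\dots,x_b$ such that $D+\sum\{x_l=0\}$ has normal crossings; general coordinates will do. Let $X(D,\alpha)$ be the blow-up of the product of the ideals
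$$(d,x_0,\dots,x_l),\qquad 0\le l\le b .$$

It is a variety, constructed as follows. Put $F_{-1}=D$, and successively blow up the transversal intersection $F_{l-1}\cap\{x_l=0\}$, calling the exceptional divisor $F_l$. Keep the notation $F_l$ for total transforms. Then
$$(d,x_0,\dots,x_l)=\mathcal O(-F_l),\qquad F_b=0 .$$
The divisors $E_l=F_{l-1}-F_l$ are smooth, their sum has normal crossings, and $E_0+\dots+E_l=D-F_l$. Since $\mathcal O(-F_l)=\mathcal O(-F_{l-1})+(x_l)$,
$$x_l\text{ is a section of }A(-F_l)\text{ with no zero on }E_l. \tag{1.6.1}$$

Let $H$ be a globally generated line bundle on $X$ having a section with no zero on $D$, for example $H=\mathcal O$. Put
$$L=(A\otimes H)(-D).$$
By (1.6.1), *$E_0,\dots,E_b$ is an $L$-chain with sum $D$. It is free if $L$ is globally generated*, because $(d,x_0,\dots,x_l)\otimes A\otimes H$ is then globally generated.

If $D+D'$ has normal crossings and the coordinates are general, the summands of $D'$ pull back to smooth divisors having normal crossings with the $E_l$. In particular, chains made of summands of $D'$ remain chains. This allows us to perform the construction on several divisors in succession.

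**(1.7) Definition.** The pair $(D,\alpha)$ is *good* if $X(D,\alpha)\to X$ belongs to $\mathcal P$ for a Zariski dense set of coordinate systems.

For a good pair we can therefore choose coordinates which give a morphism in $\mathcal P$ and also satisfy any given dense open condition.

## 2. A Chow lemma for pencils

**(2.1) Theorem.** *Every birational morphism of varieties belongs to $\mathcal P$.*

**(2.2) Proof of (2.1).** For $i\ge1$ let $Q_i$ be the blow-up of $\mathbf P^i$ at a $k$-point. For $i=1$ the exceptional divisor is the point itself. A smooth divisor $D\subset X$ has *type $i$* if it is the pull-back of the exceptional divisor under a morphism $X\to Q_i$.

In that case the pull-back $H$ of $\mathcal O_{\mathbf P^i}(1)$ has a section with no zero on $D$. Moreover $H(-D)=\beta^*\mathcal O(1)$, where $\beta:X\to\mathbf P^{i-1}$ is induced by projection from the point.

We prove four assertions in turn.

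* **(A)** If $D$ has type $i$, then $(D,\alpha)$ is good for every $\alpha:X\to\mathbf P^b$. Also $Q_b\to\mathbf P^b$ is in $\mathcal P$ for all $b\ge1$.
* **(B)** If $D$ is a general member of a base point free complete linear system, then $(D,\alpha)$ is good for every $\alpha$.
* **(C)** The blow-up of a transversal intersection of two smooth divisors is in $\mathcal P$.
* **(S)** Every blow-up with smooth centre is in $\mathcal P$.

A birational morphism of varieties is the blow-up of an ideal, so (S) and principalization give the theorem.

**(2.2.1) Proof of (A).** We use induction on $i+b$. If $b=0$, then $X(D,\alpha)=X$. Let $b\ge1$.

We first show that $Q_b\to\mathbf P^b$ is in $\mathcal P$. This is trivial for $b=1$. For $b\ge2$, apply the case $(1,b-1)$ to $P=\mathbf P^1\times\mathbf P^{b-1}$, taking a fibre of the first projection as divisor and the second projection as morphism. The ideal $(d,x_0,\dots,x_{b-2})$ defines a $k$-point, so the blow-up of $P$ at a $k$-point is in $\mathcal P$.

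Now blow up $b$ general pencils of hyperplanes of $\mathbf P^b$, one after another. By Bertini this gives $P'\to\mathbf P^b$ in $\mathcal P$, with a birational morphism $P'\to(\mathbf P^1)^b$. Using a finite morphism $(\mathbf P^1)^{b-1}\to\mathbf P^{b-1}$, we obtain a generically finite morphism $\gamma:P'\to P$.

For general $y\in\mathbf P^b$, viewed in $P'$, the fibre $\gamma^{-1}(\gamma(y))$ is finite and reduced. Its blow-up is in $\mathcal P$ by (1.3)(2), and it makes the ideal of $y$ invertible. Hence $Q_b\to\mathbf P^b$ is in $\mathcal P$.

Return to $(D,\alpha)$. By (1.3)(2) we may blow up the fibre of $\alpha$ over a general point $y$. The exceptional divisor $D'=\{d'=0\}$ has type $b$, and $D+D'$ has normal crossings. Associated with $D$ and $D'$ are morphisms $\beta$ to $\mathbf P^{i-1}$ and $\alpha'$ to $\mathbf P^{b-1}$. Put
$$L=\alpha'^*\mathcal O(1)\otimes\beta^*\mathcal O(1).$$

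Perform the flag construction on $(D,\alpha')$, and then on $(D',\beta)$. These pairs are good by the cases $(i,b-1)$ and $(b,i-1)$. By (1.6), with $H$ pulled back from $\mathbf P^i$ and from $\mathbf P^b$ respectively, they give two free chains for the *same* line bundle $L$. Their sums are $D$ and $D'$.

Let $x'_0,\dots,x'_{b-1}$ be the coordinates used in the first construction. Write locally $(d,x'_0,\dots,x'_l)=(f_l)$ and $d=f_lm_l$. The $m_l$ are equations of the partial sums of the first chain. By (1.5), a further morphism in $\mathcal P$ makes every ideal $(m_l,d')$ invertible.

The $x_l=d'x'_l$ form a basis of the linear forms on $\mathbf P^b$ vanishing at $y$, and
$$(d,x_0,\dots,x_l)=(d)+d'\,(d,x'_0,\dots,x'_l)=f_l\,(m_l,d').$$
So these ideals have become invertible. Complete the basis by any $x_b$. The coordinate systems obtained in this way are dense, since $y$ is general and, for each $y$, the $x'_l$ range over a dense set. Hence $(D,\alpha)$ is good. ∎

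**(2.2.2) Proof of (B).** Define $B_b\to\mathbf P^b$ by
$$B_0=\mathbf P^0,\qquad B_b=Q_b\times_{\mathbf P^{b-1}}B_{b-1}.$$
This morphism is in $\mathcal P$, by (A), (1.3)(2) and induction. Let $C_j$ be the pull-back to $B_b$ of the exceptional divisor of $Q_j$. Since $Q_j\to\mathbf P^{j-1}$ is a $\mathbf P^1$-bundle with its exceptional divisor as a section, $\sum C_j$ has normal crossings. In suitable coordinates, induction gives
$$(x_0,\dots,x_l)=\mathcal O(-C_b-C_{b-1}-\dots-C_{l+1}).$$

Let $X\to\mathbf P^a$ be defined by the given linear system. Pull back general translates of $B_a$ and then of $B_b$. This gives a morphism in $\mathcal P$ and two sequences of divisors, each of some type, whose total sum has normal crossings. The first sequence has sum $D$. The partial sums of the second, in the order $C_b,\dots,C_1$, define the ideals $(x_0,\dots,x_l)$.

Choose $L$ so that $L(M)$ is globally generated for every partial sum $M$ of either sequence, including $M=0$. If $C$ is a term and $M$ is the sum of the terms preceding it, perform the flag construction on $C$ with the morphism defined by $L(M+C)$. By (A) this can be done within $\mathcal P$. It replaces $C$ by a free $L(M)$-chain.

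Do this for every term and concatenate. We obtain two free $L$-chains whose partial sums include those of the original sequences. By (1.5), a further morphism in $\mathcal P$ makes every $(d)+(x_0,\dots,x_l)$ invertible. ∎

**(2.2.3) Proof of (C).** Let $D$ be any smooth divisor, and let $A$ be a line bundle such that $A$ and $A(-D)$ are globally generated.

*For general $D'\in|A|$, the blow-up of $D\cap D'$ is in $\mathcal P$.* Indeed, by (B) we can perform the flag construction on $D'$ with the morphism defined by $A(-D)$. It gives a chain with sum $D'$ for the line bundle $A(-D-D')\simeq\mathcal O(-D)$. The divisor $D$ is itself a free $\mathcal O(-D)$-chain of length one. So (1.5) applies.

*If $\alpha$ is defined by $|A|$, then $(D,\alpha)$ is good.* Indeed, at each stage of (1.6) the bundle $A(-F_{l-1})$ is globally generated. The preceding paragraph therefore applies to $F_{l-1}\cap\{x_l=0\}$ for general $x_l$.

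Now let $D_1,D_2$ be transversal smooth divisors. Choose $L$ such that $L$, $L(D_1)$ and $L(D_2)$ are globally generated. Perform the flag construction on each $D_j$ with the morphism defined by $L(D_j)$. We obtain, within $\mathcal P$, two free $L$-chains with sums $D_1$ and $D_2$. Apply (1.5). ∎

**(2.2.4) Proof of (S).** Let $Z\subsetneq X$ be smooth and equidimensional, with ideal $I$. Suppose given a normal crossing divisor $D_1+\dots+D_r$ whose summands all contain $Z$; one may start with $r=0$. There is an exact sequence of vector bundles
$$0\to\bigoplus_{i=1}^r\mathcal O_Z(-D_i)\to I/I^2\to N\to0,$$
with extension classes $\xi_i\in H^1(Z,N^\vee(-D_i))$. Let $a$ be the rank of $N$ and $\nu$ the number of nonzero $\xi_i$. We use lexicographic induction on $(\dim Z,a,\nu)$, empty centres being trivial.

*Case $a=0$.* Here $Z$ is a union of components of $\bigcap D_i$. Blow up $D_1\cap D_2$, then the intersection of the exceptional divisor with $D_3$, and so on. These blow-ups are in $\mathcal P$ by (C), and they make $I$ invertible.

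*Case $a>0$, $\nu=0$.* Choose a splitting $N\subset I/I^2$. Take a line bundle $A$ such that $N\otimes A$ and $I^2\otimes A$ are globally generated and $H^1(X,I^2\otimes A)=0$. The zero scheme $W$ of a general section $\sigma$ of $N\otimes A$ is smooth of codimension $a$ in $Z$, or empty. By induction, the blow-up $X_1\to X$ of $W$ is in $\mathcal P$.

Let $T=\{t=0\}$ be its exceptional divisor and $Z_1$ the strict transform of $Z$. Then $I\mathcal O_{X_1}=tI_{Z_1}$, and the conormal bundle of $Z_1$ is the pull-back of $I/I^2$ twisted by $\mathcal O(T)$.

Lift $\sigma$ to $h\in H^0(X,I\otimes A)$. Locally $h\in I\,I_W$, so $h/t^2$ vanishes on $Z_1$. Its conormal class is $\sigma/t$, which vanishes nowhere and lies in the summand coming from $N$. Thus the divisor $\{h/t^2=0\}$ and the strict transforms of the $D_i$ have normal crossings along $Z_1$.

We may add to $h$ any section of $I^2\otimes A$. After division by $t^2$, these sections have no common zero outside $Z_1$. By Bertini, a general lift therefore gives normal crossings everywhere. With this additional divisor, $Z_1$ has rank invariant $a-1$. Its blow-up is in $\mathcal P$ by induction, and it makes $I$ invertible.

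*Case $\nu>0$.* Say $\xi_1\ne0$. Choose a very ample $A$ with
$$H^1(Z,N^\vee(-D_1)\otimes A)=0.$$
Perform the flag construction on $D_1$ with the embedding defined by $A$. Take general coordinates, whose divisors have normal crossings with $\sum D_i$ and cut out a normal crossing divisor on $Z$. By (C), the resulting morphism is in $\mathcal P$.

Locally write $I=(d_1,z)$, where $d_1$ defines $D_1$ and the tuple $z$ includes equations of $D_2,\dots,D_r$. The pull-back of $I$ is
$$(e_0e_1\cdots e_b,\ z),$$
where $e_l$ defines $E_l$. At each point of its zero scheme, $z$ and those $e_l$ which vanish there are part of a regular system of parameters.

Blow up the intersection of this zero scheme with $E_0$, namely $Z_0=V(e_0,z)$. After removing the exceptional factor, the ideal is nontrivial only in the $e_0$-chart, where it equals $(e_1\cdots e_b,\ z/e_0)$. Continue with $E_1,\dots,E_b$. The successive centres are
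$$Z_l=V\big(e_l,\ z/(e_0\cdots e_{l-1})\big),$$
and at the end $I$ is invertible.

Each nonempty $Z_l$ is smooth of dimension $\dim Z$. It lies in the strict transforms of $E_l,D_2,\dots,D_r$, which have normal crossings. Its rank invariant is therefore again $a$.

Let $\pi:Z_l\to Z$ be the projection. Division by the exceptional factors maps a line bundle twist of $\pi^*(I/I^2)$ to the conormal bundle of $Z_l$. The equations above show that this map is an isomorphism on the quotient $N$ and on the lines with index $i\ge2$. On the first line it is multiplication by $f_l=e_{l+1}\cdots e_b$, the equation of $F_l$. The new extension classes are thus
$$f_l\,\pi^*\xi_1,\quad \pi^*\xi_2,\ \dots,\ \pi^*\xi_r .$$
By (1.6.1), the section $x_l/f_l$ identifies $\mathcal O(F_l)$ with $A$ on $Z_l$. It carries the first class to $\pi^*(x_l\xi_1)$, which vanishes by the choice of $A$. So $\nu$ has decreased, and each of these blow-ups is in $\mathcal P$ by induction.

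This proves (S), and hence (2.1). ∎

## 3. The extension criterion

**(3.1) Theorem.** *Let $\mathcal C$ be an $\infty$-category with finite limits. Restriction is an equivalence from the functors $\mathbf{Sch}(k)^{op}\to\mathcal C$ satisfying (F1) and (D) to the functors $\mathbf{Sm}(k)^{op}\to\mathcal C$ satisfying (F1), (F2) and (P). Its inverse is right Kan extension. The same holds for proper schemes and smooth projective schemes.*

**(3.2) Proof of (3.1).** The two versions have the same proof. Conditions (F1) and (D) imply (F2) and (P), so restriction is well defined.

We begin with functors to spaces. Those satisfying (F1) and (F2) are the presheaves on the category $\mathcal V$ of connected objects of $\mathbf{Sm}(k)$.

Call a sieve on $T\in\mathcal V$ *covering* if, for every $T'\to T$ in $\mathcal V$, there is a proper birational $T''\to T'$ in $\mathcal V$ whose composite to $T$ lies in the sieve. Since proper birational morphisms compose, this defines a Grothendieck topology. Write $a$ for sheafification, which is left exact [L, §6.2.2].

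**(3.2.1) Sheaves extend.** For $X\in\mathbf{Sch}(k)$, let $h_X$ be the presheaf it represents on $\mathcal V$. The right Kan extension of $G$ is
$$G'(X)=\operatorname{Map}(h_X,G).$$
In the situation of (D), put $\widetilde Y=f^{-1}(Y)$ and
$$R=h_Y\sqcup_{h_{\widetilde Y}}h_{\widetilde X}.$$
This pushout of sets is a homotopy pushout, because $h_{\widetilde Y}\to h_{\widetilde X}$ is injective.

Let $T\to X$ be a morphism with $T\in\mathcal V$ which does not factor through $Y$. It has at most one lift to $\widetilde X$, since $T$ is integral and $f$ is separated. By resolution, it acquires a lift after a proper birational modification of $T$ in $\mathcal V$. So $R\to h_X$ is a covering monomorphism. If $G$ is a sheaf, it follows that $G'$ satisfies (D). In particular, sheaves satisfy (P).

**(3.2.2) A presheaf satisfying (P) is a sheaf.** We show that $G(T)\to aG(T)$ is an equivalence by induction on $n=\dim T$. Fix $s\in aG(T)$. For smooth $T'\to T$, let $\Phi(T')$ be the homotopy fibre of $G(T')\to aG(T')$ over the pull-back of $s$. We must show that $\Phi(T)$ is contractible.

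The functor $\Phi$ satisfies (P), and its values in dimension less than $n$ are contractible. It therefore takes the blow-up of a smooth pencil on an $n$-dimensional $T'$ to an equivalence.

Choose a smooth projective compactification $\overline T$ of $T$. For $Y\to\overline T$, write $Y_T$ for the inverse image of $T$. Consider the birational morphisms of varieties $Y'\to Y$ with the following property: for every birational morphism $Y\to\overline T$, the map
$$\Phi(Y_T)\to\Phi(Y'_T)$$
has a left inverse up to homotopy. This class contains the blow-ups of smooth pencils and has both stability properties of (1.2). By (2.1) it contains every birational morphism of varieties.

Every proper birational $T''\to T$ in $\mathcal V$ is dominated by some $Y_T$. Hence $\Phi(T)\to\Phi(T'')$ has a left homotopy inverse.

On the other hand, $G\to aG$ becomes an equivalence after sheafification. Therefore $\Phi$ is nonempty on a covering sieve, and every element of a homotopy group of $\Phi(T)$ dies on a covering sieve. Likewise, any two points of $\Phi(T)$ become connected on a covering sieve. Each covering sieve contains some such $T''\to T$. The left inverses now show that $\Phi(T)$ is nonempty and connected, with trivial homotopy groups.

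**(3.2.3) General coefficients.** Apply the above to $\operatorname{Map}(c,G(-))$ for every $c\in\mathcal C$. The right Kan extension $G'$, formed in presheaves on $\mathcal C$, then satisfies (F1) and (D).

These conditions give $G'(X)\simeq G'(X_{\mathrm{red}})$. For reduced $X$, Chow's lemma and resolution give a square as in (D) with $\widetilde X\in\mathbf{Sm}(k)$ and with $Y,\widetilde Y$ of smaller dimension than $X$. By induction on dimension, $G'(X)$ is obtained from objects of $\mathcal C$ by finite limits, so it belongs to $\mathcal C$.

The same induction shows that any functor satisfying (F1) and (D) maps by an equivalence to the right Kan extension of its restriction. ∎

**(3.3) Variants.** For a functor to bounded complexes in an abelian category, (P) says that
$$G(X)\longrightarrow \mathbf s\big(G(Z)\oplus G(\widetilde X)\to G(Z\times\mathbf P^1)\big)$$
is a quasi-isomorphism, where $\mathbf s$ denotes the total complex. The theorem applies equally to filtered complexes, commutative differential graded algebras, and bounded complexes of Chow motives up to homotopy.

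Values on smooth schemes that are not quasi-projective need not be supplied. Suppose that they are supplied and satisfy descent for smooth blow-ups, as in [GN]. Then they agree with $G'$. Indeed, by Chow's lemma and principalization, every smooth separated scheme of finite type becomes quasi-projective after blow-ups with smooth centres. The natural map $G\to G'$ is then an equivalence by induction on the dimension and on the number of blow-ups.

## 4. Application to birational invariants

**(4.1) Corollary.** *A functor on the category of smooth projective varieties and birational morphisms which inverts the blow-ups of smooth pencils inverts every morphism.*

*Proof.* Localize this category at the blow-ups of smooth pencils. By (2.1), every birational morphism acquires a right inverse. Every morphism of the localization is a composite of these and of isomorphisms, so it too has a right inverse. A category with this property is a groupoid. ∎

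Functoriality is essential here, as the following numerical invariant shows.

**(4.2) Proposition.** *No sequence of blow-ups and blow-downs of smooth pencils on smooth projective threefolds connects $\mathbf P^3$ to its blow-up at a $k$-point.*

*Proof.* We may assume $k$ algebraically closed. Blowing up a smooth curve $Z$ with Euler characteristic $\chi$ changes $c_1^3$ by $-3\chi-2\deg N_Z$ and $c_3$ by $\chi$. For a pencil, $N_Z=L|_Z^{\oplus2}$ has even degree. Hence $c_1^3+3c_3$ is unchanged modulo $4$. It equals $76$ on $\mathbf P^3$ and $74$ on the blow-up of a point. ∎

Finally, the pencils in the criterion cannot be restricted to those with nef line bundle.

**(4.3) Proposition.** *There is a contravariant functor from smooth projective $k$-schemes to bounded complexes of abelian groups which satisfies (F1), (F2), and (P) for all pencils with nef $L$, but has no extension satisfying (D).*

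*Proof.* Let $A$ be an abelian threefold and $A'$ its blow-up at $0$. For connected $X$, let $R(X)$ be the set of morphisms $X\to A$ which are not surjective or which lift to $A'$. This is a subpresheaf of $h_A$. Let $G(X)$ be the free abelian group on $R(X)$, placed in degree zero, and extend $G$ to disconnected schemes by (F1) and (F2).

Since $A$ contains no rational curves, $R(Z)=R(Z\times\mathbf P^m)$ for connected $Z$. The map $R(A)\to R(A')$ is not surjective, because $\mathrm{id}_A\notin R(A)$. Therefore $G$ fails descent for the blow-up $A'\to A$.

It remains to show that $R(X)\to R(\widetilde X)$ is bijective for a smooth pencil with nef $L$. Every morphism $\widetilde X\to A$ comes from a unique $f:X\to A$. So we must show that if $f$ is surjective and $\widetilde X\to A$ lifts to $A'$, then $f$ lifts. This can be checked over $\bar k$.

Suppose a component $Z_0$ of the base locus were contained in $f^{-1}(0)$. A general member $D$ of the pencil is smooth. It is connected, because $\widetilde X\to\mathbf P^1$ has a section, and $\dim f(D)\ge2$ because $f$ is surjective. Cut $D$ by general hyperplanes down to a surface $S$. Then $f|_S$ is generically finite and contracts the curve $C=S\cap Z_0$. The Hodge index theorem gives $C^2<0$. But $C^2=\deg L|_C\ge0$, a contradiction.

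Thus, for each component $Z_0$, the lift $\widetilde X\to A'$ contracts the general fibre of $Z_0\times\mathbf P^1\to Z_0$. By rigidity it contracts every fibre, and so it factors through $X$. ∎
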